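\documentclass[11pt,draftcls,onecolumn,twoside]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\EE}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\ki}{_{k,i}}
\newcommand{\K}{^{(K)}}
\newcommand{\cK}{^{c,(K)}}
\newcommand{\Qs}{Q_{\mathrm{subopt}}^{(K)}}

\title{A Short Proof of the Asymptotic Optimality of Fixed Separating
Curves for Downlink OFDMA in 2-D Cellular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short and self-contained proof of a theorem of
Ksairi, Bianchi and Ciblat on two-dimensional (2-D) OFDMA networks with
fractional frequency reuse. The theorem states that if suitable fixed curves
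divide the users between the reused and the protected subcarriers, then the
transmit power has the same limit as the minimal power when the number of
users grows. Our proof never determines an optimal allocation of a finite
network. Instead, it sums one scalar inequality over the users and maximizes
the resulting bound over three prices per cell. The numerically checked
conjecture used in the original argument is replaced by the positivity of a
variance. The proof also covers two degenerate cases which the original
equations leave out.
\end{abstract}

\section{Introduction}

We consider the minimization of the downlink power of three interfering OFDMA
sectors under individual rate requirements. One band of subcarriers is reused
by the three base stations, and each station also owns a protected band. The
problem is not convex. Ksairi, Bianchi and Ciblat~\cite{kbc} proposed to draw
a curve in each sector, to serve the users inside it in the reused band, and
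to serve the others in the protected band. Their main result
\cite[Theorem~1]{kbc} is that this scheme is asymptotically optimal when the
curves are computed from a certain system of integral equations.

The closest earlier works are~\cite{ghc}, on networks with full reuse,
and~\cite{tsp1,tsp2}, on fractional reuse in one dimension. The route taken
in~\cite{kbc} extends that of~\cite{tsp1,tsp2}. Users are first placed on
parallel lines, and the optimal allocation is derived from the KKT conditions
with the help of \cite[Conjecture~1]{tsp1}. One must then bound the Lagrange
multipliers uniformly in the number of users, show that the users served in
both bands are negligible, and reach arbitrary positions through two
projections onto lines. Several of these steps, and the final analysis of the
algorithm, are deferred to the thesis~\cite{phd}. We were unable to consult
the thesis, so our comparison is with the route described in~\cite{kbc}. We
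know of no other proof.

None of these steps is needed here. The proof consists of the following three
observations.
\begin{enumerate}
\item Once power and bandwidth are given prices, a unit of rate has a cost in
each band. The curve of~\cite{kbc} is the locus where the two costs agree.
They cross at most once on each line because a variance is positive.
\item A solution of the integral equations yields a feasible allocation for
large finite networks as soon as all powers are multiplied by any $\tau>1$.
This gives the upper bound.
\item Every feasible allocation pays at least the smaller of the two costs.
This gives a lower bound which is concave in the prices, and the conditions
for its maximum are the integral equations.
\end{enumerate}

The model, the algorithm, the curves and the equations come
from~\cite{kbc,tsp1,tsp2}, as does the idea of freezing the interference
received by a cell while pricing the interference that it produces. Monotone
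iteration and power scaling are ideas of Yates~\cite{yates}. Lagrangian bounds
that become tight in a continuum limit are familiar from spectrum
management~\cite{yu,luo}. No result of these papers is used without proof.

Sections~\ref{sec:model}--\ref{sec:algo} set up the model, the problem and the
algorithm. The theorem is proved in Section~\ref{sec:asym}. The two
appendices, on which that proof does not depend, discuss the degenerate cases
and the extreme values of the reuse factor.

\section{System Model}
\label{sec:model}

Each cell $c\in\{A,B,C\}$ is described in its own coordinates $z=(x,y)$. Its
base station is at the origin, its sector is the rhombus
$|x|/\sqrt3\le y\le(2D-|x|)/\sqrt3$, and the two other stations $c'$ are at
$z^{c'}=(\pm D,\sqrt3D)$. As in~\cite{kbc}, users lie in the compact part
$\Omega$ of the sector where $y\ge\epsilon$, for some small $\epsilon>0$. We
omit the superscript $c$ when the cell is clear.

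Band~1 is the reused band and band~2 is the protected one. Their widths are
$\alpha_1=\alpha$ and $\alpha_2=(1-\alpha)/3$, where $0<\alpha<1$ (see
Appendix~\ref{app:ends} for $\alpha=0,1$). Let $q=(q^A,q^B,q^C)\in\Rp^3$ be
the powers transmitted in band~1. With path loss $\rho(z)=\eta|z|^{-s}$ and
noise variance $\sigma^2$, where $\eta,s,\sigma>0$, the normalized gains in
cell~$c$ are
\[
g_1(z,q)=\frac{\rho(z)}{\sigma^2+\sum_{c'\ne c}q^{c'}\rho(z-z^{c'})}\:,
\qquad g_2(z)=\frac{\rho(z)}{\sigma^2}\:.
\]
Increasing $y$ moves a point of the sector away from its own station and
towards the two others. Hence
\begin{equation}\label{eq:geom}
g_1\le g_2\:,\qquad
\partial_y\log(1/g_1)\ge\partial_y\log(1/g_2)>0\:.
\end{equation}

The network has $K$ users. User $k$ has position $z_k$ and requires the rate
$R_k$, in nats/s/Hz. Both may depend on~$K$.

\begin{assumption}\label{ass}
For each cell $c$, the measure $\mu\cK=\sum_{k\in c}R_k\delta_{z_k}$ converges
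weakly, as $K\to\infty$, to a nonzero finite measure $\mu^c$ on $\Omega$ which
is absolutely continuous.
\end{assumption}

This covers the regime of~\cite{kbc}. There, $R_k=r_k/\mathsf{B}$ with $r_k$
bounded, the ratio of the number of users of a cell to the bandwidth
$\mathsf{B}$ converges, and the empirical law of $(r_k,z_k)$ tends to a product
$\zeta^c\times\lambda^c$ with $\lambda^c$ absolutely continuous. Testing against
functions $r\varphi(z)$ gives Assumption~\ref{ass} with
$\mu^c=\bar R^c\lambda^c$, where $\bar R^c>0$ is the limiting total rate of the
cell.

\section{Joint Resource Allocation Problem}
\label{sec:problem}

Let $\ell(p)=\EE{\log(1+pZ)}$, where $Z$ is exponential with mean one. An
\emph{allocation} gives each user $k$ a share $\gamma\ki\ge0$ of band $i$ and a
power $P\ki\ge0$ on this share.

\begin{problem}\label{prob}
Minimize the total power $\sum_{k,i}\gamma\ki P\ki$ subject to
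\[
\sum_{i=1,2}\gamma\ki\,\ell\big(g_i(z_k)P\ki\big)\ge R_k\ \text{ for all }k\:,
\qquad \sum_{k\in c}\gamma\ki\le\alpha_i\ \text{ for all }c,i\:,
\]
where $g_1$ is evaluated at the powers
$q^c=\sum_{k\in c}\gamma_{k,1}P_{k,1}$.
\end{problem}

The infimum is denoted by $Q_T\K$. It is unchanged if the bandwidth
constraints are written as equalities, as in~\cite{kbc}: since $\ell$ is
concave, enlarging $\gamma$ at fixed $\gamma P$ does not lower
$\gamma\ell(gP)$.

Following~\cite{kbc}, define
\[
f(p)=\frac{\ell(p)}{\ell'(p)}-p\:,\qquad C=\ell\circ f^{-1}\:,\qquad
F=\ell'\circ f^{-1}\:.
\]
We have $f(0)=0$ and $f'=-\ell\ell''/\ell'^2>0$ on $(0,\infty)$. Moreover
$f(p)\ge p(\ell(p)-1)$, because $p\ell'(p)\le1$. So $f$ and $C$ are increasing
bijections of $\Rp$. Our main tool is the function
\[
\Phi(a,b)=\inf_{v>0}\frac{av+b}{\ell(v)}\qquad(a>0,\ b\ge0)\:,
\]
which is the least cost of a unit of rate when received power has price $a$
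and bandwidth has price $b$. At $p=0$, we read $p/\ell(p)$ as $1$ and
$1/\ell(p)$ as $+\infty$.

\begin{lemma}\label{lem:phi}
Function $\Phi$ is concave and continuous. With $p=f^{-1}(b/a)$,
\begin{equation}\label{eq:phi}
\Phi(a,b)=\frac{a}{\ell'(p)}\:,\qquad
\partial_a\Phi=\frac{p}{\ell(p)}\:,\qquad
\partial_b\Phi=\frac{1}{\ell(p)}\:.
\end{equation}
For all $g>0$ and $P\ge0$,
\begin{equation}\label{eq:key}
aP+b\ge\ell(gP)\,\Phi(a/g,b)\:,\quad
\text{with equality if } gP=f^{-1}(gb/a)\:.
\end{equation}
Finally, $a\,\partial_a\Phi/\Phi$ equals $e(p)=p\ell'(p)/\ell(p)$, and $e$ is
strictly decreasing on $\Rp$.
\end{lemma}

\begin{proof}
As an infimum of linear functions, $\Phi$ is concave. The derivative of
$(av+b)/\ell(v)$ has the sign of $af(v)-b$. The infimum is therefore reached at
$v=p$ (as a limit if $b=0$), where $ap+b=a\ell(p)/\ell'(p)$. This
gives~\eqref{eq:key}, the formula for $\Phi$, and its continuity. For $b>0$ the
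partial derivatives may be computed at fixed $v=p$, since the derivative in $v$
vanishes there. For $b=0$ they follow from $\Phi(a,0)=a$ and from the mean
value theorem.

Now let $p>0$ and $X=1/(1+pZ)$. Integration by parts gives $\ell(p)=\EE{pX}$,
and differentiating this gives $\ell'(p)=\EE{X^2}$. Differentiating the
definition of $\ell$ gives $p\ell'=1-\EE{X}=1-\ell/p$. Thus $e=1/\ell-1/p$, and
\[
e'(p)=\frac{(\ell/p)^2-\ell'}{\ell^2}=-\frac{\operatorname{Var}X}{\ell^2}<0\:.
\qedhere
\]
\end{proof}

\section{Resource Allocation with Fixed Separating Curves}
\label{sec:algo}

Fix in each cell a partition $\Omega=S_1\cup S_2$. An allocation
\emph{respects} these partitions if the users in $S_i$ are served in band $i$
only. The partition defined by a curve $d$ is the one with
$S_1=\{z\in\Omega:y\le d(x)\}$.

The algorithm of \cite[Algorithms~1--3]{kbc} serves the users of $S_i$ by the
rule
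\begin{equation}\label{eq:rule}
\gamma\ki=\frac{R_k}{C(g_i(z_k)\beta)}\:,\qquad
P\ki=\frac{f^{-1}(g_i(z_k)\beta)}{g_i(z_k)}\:,
\end{equation}
where $\beta>0$ is the unique number for which these shares add up to
$\alpha_i$. No power is spent if no rate is required in $S_i$. In band~1 the
rule depends on $q$, and we denote by $I^c(q)$ the power that it spends in
cell~$c$. Starting from $q=0$, the algorithm performs the updates
$q^c\leftarrow I^c(q)$ cyclically for $c=A,B,C$. It returns~\eqref{eq:rule} at
the limit. The total power of this output is denoted by $\Qs$.

\begin{lemma}\label{lem:algo}
Suppose that a feasible allocation of total power $Q$ respects the partitions.
Then the algorithm converges, its output is feasible, and $Q_T\K\le\Qs\le Q$.
\end{lemma}

\begin{proof}
Fix $q$, a cell and a band $i$. Apply~\eqref{eq:key} with $(a,b)=(1,\beta)$,
multiply by $\gamma\ki$ and sum. This shows that serving the users of $S_i$ in
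band $i$ takes a power of at least
$\sum_{z_k\in S_i}R_k\Phi(1/g_i(z_k),\beta)-\alpha_i\beta$, and that
rule~\eqref{eq:rule} attains this bound. The rule therefore spends the least
possible power for the given gains. In particular, $I^c$ is nondecreasing in
$q$. It is also continuous, since $\beta$ is the root of a continuous and
strictly monotone equation.

The band-1 powers $\hat q$ of the given allocation thus satisfy
$I^c(\hat q)\le\hat q^c$. By induction, the iterates are nondecreasing and stay
below $\hat q$. Their limit $q\le\hat q$ satisfies $q^c=I^c(q)$ for all $c$, so
the output is feasible. In each band of each cell, it spends no more than the
given allocation.
\end{proof}

\section{Determination of the Curves and Asymptotic Optimality}
\label{sec:asym}

We first define the curves of~\cite{kbc} and the system that selects them. We
then establish the following two facts, from which Theorem~\ref{the:main} is
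immediate.

\medskip\noindent
\framebox{\parbox{0.97\linewidth}{\centering
Every solution of the system has a value at least $\limsup\Qs$.\\
Some solution has a value at most $\liminf Q_T\K$.}}

\subsection{The Curves and the Asymptotic System}

Fix a cell, powers $q\in\Rp^3$ and \emph{prices}
$\pi=(\beta_1,\beta_2,\xi)\in\Rp^3$, and write $\theta=(\pi,q)$. Define the
following functions of $z$:
\begin{equation}\label{eq:kappa}
a_1=\frac{1+\xi}{g_1}\:,\qquad a_2=\frac1{g_2}\:,\qquad
p_i=f^{-1}(\beta_i/a_i)\:,\qquad \kappa_i=\Phi(a_i,\beta_i)\:.
\end{equation}
By~\eqref{eq:phi}, the function $W_\theta$ of~\cite{kbc} is
\[
W_\theta=\frac{g_1}{1+\xi}F\Big(\frac{g_1\beta_1}{1+\xi}\Big)-g_2F(g_2\beta_2)
=\frac1{\kappa_1}-\frac1{\kappa_2}\:.
\]
On the vertical segment of the sector with abscissa $x$, the height
$d_\theta(x)$ is the lower end if $W_\theta<0$ there, the upper end if
$W_\theta>0$ at both ends, and the zero of $W_\theta$ otherwise. (At the origin,
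the sign is read as a limit.) We say that $\theta$ is \emph{flat} if $\xi=0$,
$\beta_1=\beta_2$ and $q^{c'}=0$ for both $c'\ne c$. In that case
$W_\theta\equiv0$.

\begin{lemma}\label{lem:cross}
Suppose that $\theta$ is not flat. If $\beta_1\ge\beta_2$, then
$\kappa_1>\kappa_2$ everywhere. If $\beta_1<\beta_2$, then $\kappa_1/\kappa_2$
is strictly increasing in $y$.
\end{lemma}

\begin{proof}
We have $a_1\ge a_2$, and $\Phi$ is strictly increasing in each argument. If
$\beta_1\ge\beta_2$, then either $\beta_1>\beta_2$ or $a_1>a_2$ everywhere,
which proves the first claim. If $\beta_1<\beta_2$, then $p_1<p_2$, and
Lemma~\ref{lem:phi} and~\eqref{eq:geom} give
\[
\partial_y\log\kappa_1=e(p_1)\,\partial_y\log a_1
>e(p_2)\,\partial_y\log a_2=\partial_y\log\kappa_2\:.\qedhere
\]
\end{proof}

Hence $d_\theta$ is well defined when $\theta$ is not flat. By Fubini's
theorem, the closed set $\{z\in\Omega:\kappa_1=\kappa_2\}\cup\partial\Omega$ is
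then Lebesgue-null. Outside this set, the partition defined by $d_\theta$
assigns each point to the band with the strictly smaller cost $\kappa_i$. In
particular, its two parts have null boundaries.

Given a partition in cell $c$, define the bandwidth and the power used in
band~$i$ by
\begin{equation}\label{eq:int}
\Gamma_i^c=\int_{S_i}\frac{d\mu^c}{\ell(p_i)}\:,\qquad
J_i^c=\int_{S_i}\frac{p_i\,d\mu^c}{g_i\,\ell(p_i)}\:.
\end{equation}
The integrands are the functions $\mathcal G$ and $\mathcal F$ of~\cite{kbc}.
The system of~\cite{kbc}, in the unknowns $q,\pi^A,\pi^B,\pi^C$, is
\begin{equation}\label{eq:sys}
J_1^c=q^c\:,\qquad\Gamma_1^c=\alpha_1\:,\qquad\Gamma_2^c=\alpha_2
\qquad(c=A,B,C)\:.
\end{equation}
The \emph{value} of a solution is $V=\sum_c(J_1^c+J_2^c)$. The curves selected
by \cite[Algorithm~4]{kbc} are those of a solution of least value. In a
solution, we allow each cell to be of one of three kinds.
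\begin{itemize}
\item \emph{Regular:} $\beta_1,\beta_2>0$, $\theta$ is not flat, and the curve
is $d_\theta$.
\item \emph{Idle:} the cell does not use band~1. Here $\beta_1=0<\beta_2$, the
curve is $d\equiv0$, so that $S_1=\emptyset$, and the equation
$\Gamma_1=\alpha_1$ is dropped.
\item \emph{Flat:} $\theta$ is flat with $\beta_1=\beta_2>0$, and the curve is a
horizontal line.
\end{itemize}
Only regular cells appear in~\cite{kbc}. Remark~\ref{rem:printed} explains why
the two other kinds are needed, and why admitting them does not weaken the
theorem.

\subsection{Asymptotic Bounds on the Transmit Power}

\subsubsection{Step 1: Upper Bound}

A \emph{plan} consists of a vector $q\in\Rp^3$ and, in each cell, a partition
with null boundaries and two positive continuous functions $p_1,p_2$ on
$\Omega$, such that the integrals~\eqref{eq:int} satisfy $J_1^c\le q^c$ and
$\Gamma_i^c\le\alpha_i$. Its value is again $V=\sum_c(J_1^c+J_2^c)$. Every
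solution is a plan; in an idle cell $p_1$ plays no role and may be replaced
by~$1$.

\begin{lemma}\label{lem:upper}
With the partitions of a plan of value $V$, the algorithm converges for all
large $K$, and $\limsup Q_T\K\le\limsup\Qs\le V$.
\end{lemma}

\begin{proof}
Let $\Gamma_i\cK$ and $J_i\cK$ be the integrals~\eqref{eq:int} taken against
$\mu\cK$. They tend to $\Gamma_i^c$ and $J_i^c$, because the boundaries are
null. Let $\omega_K$ be the largest $\omega\le1$ such that
$\omega\Gamma_i\cK\le\alpha_i$ for all $c,i$. Then $\omega_K\to1$. Fix $\tau>1$
and give each user of $S_i$
\[
\gamma\ki=\frac{\omega_KR_k}{\ell(p_i(z_k))}\:,\qquad
P\ki=\frac{\tau\,p_i(z_k)}{g_i(z_k)}\:,
\]
where $g_1$ is evaluated at the vector $q$ of the plan. The bandwidth
constraints hold, and cell $c$ spends $\tau\omega_KJ_i\cK\to\tau J_i^c$ in
band~$i$. Its actual band-1 power is thus at most $\tau q^c+o(1)$.

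Let $N$ be the interference that a user would receive under the powers $q$,
with $N=0$ in band~2. The actual signal-to-interference-plus-noise ratio of
this user is at least $p_i(z_k)$ times
\[
\frac{\tau(\sigma^2+N)}{\sigma^2+\tau N+o(1)}\:,
\]
where the $o(1)$ is uniform in $k$. Since $\sigma^2>0$ and $N$ is bounded, this
factor exceeds a constant $\tau'>1$ for large $K$. The rate of the user is then
at least $R_k\,\omega_K\min_\Omega\ell(\tau'p_i)/\ell(p_i)$. The minimum is
larger than one, so the allocation is feasible for large $K$.
Lemma~\ref{lem:algo} gives the claim with $\tau V$ in place of $V$. Let
$\tau\downarrow1$.
\end{proof}

\subsubsection{Step 2: Lower Bound}

Put $m=\liminf Q_T\K$. This number is finite, by Lemma~\ref{lem:upper} applied
with $S_1=\emptyset$ and a large constant $p_2$. For a given $q$, define the
continuous concave function
\[
L^c(\pi)=\int_\Omega\min(\kappa_1,\kappa_2)\,d\mu^c
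-\alpha_1\beta_1-\alpha_2\beta_2-\xi q^c\:.
\]
It makes sense for $\beta_1,\beta_2\ge0$ and for all $\xi>-1$.

\begin{lemma}\label{lem:lower}
There exists $q\in\Rp^3$ such that $\sum_cL^c(\pi^c)\le m$ for all
$\pi^A,\pi^B,\pi^C\in\Rp^2\times(-1,\infty)$.
\end{lemma}

\begin{proof}
Along a subsequence, choose feasible allocations whose total powers tend to $m$
and whose band-1 powers $q\K$ tend to some $q$. Let $Q\cK$ be the total power
of cell $c$. Apply~\eqref{eq:key} with $(a,b)=(1+\xi,\beta_1)$ in band~1 and
with $(a,b)=(1,\beta_2)$ in band~2. Multiplying by $\gamma\ki$ and summing, we
get
\[
Q\cK+\xi q\cK+\alpha_1\beta_1+\alpha_2\beta_2
\ge\sum_{k\in c}\sum_i\gamma\ki\,\ell\big(g_i(z_k)P\ki\big)\,\kappa_i(z_k)
\ge\int\min(\kappa_1,\kappa_2)\,d\mu\cK\:,
\]
where $g_1$ and $\kappa_1$ are evaluated at $q\K$. The last integrand converges
uniformly on $\Omega$ as $q\K\to q$. Sum over the cells and pass to the limit.
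\end{proof}

\subsubsection{Step 3: Choice of the Prices}

\begin{lemma}\label{lem:exist}
System~\eqref{eq:sys} has a solution of value at most $m$.
\end{lemma}

\begin{proof}
Take $q$ from Lemma~\ref{lem:lower}. We choose prices and a curve in each
cell~$c$. Note that $\beta\mapsto\int_\Omega d\mu^c/C(g_2\beta)$ decreases
continuously from $\infty$ to $0$. Let $\beta(w)$ be the point where it
equals $w$.

\emph{Case 1: $q^c=0$.} Make the cell idle, with $\beta_1=0$,
$\beta_2=\beta(\alpha_2)$, and $\xi$ so large that $(1+\xi)/g_2>\kappa_2$ on
$\Omega$. Then $\kappa_1>\kappa_2$.

\emph{Case 2: $q^c$ is the only positive entry of $q$.} Make the cell flat,
with $\xi=0$ and $\beta_1=\beta_2=\beta(\alpha_1+\alpha_2)$. By the
intermediate value theorem, some horizontal line gives $\Gamma_1=\alpha_1$ and
$\Gamma_2=\alpha_2$.

\emph{Case 3: $q^c$ and another entry of $q$ are positive.} No $\theta$ is flat
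in this case. Choose $v$ with $\ell(v)=2\mu^c(\Omega)/\alpha_2$. Since
$\kappa_2\le(a_2v+\beta_2)/\ell(v)$,
\[
L^c(\pi)\le\text{const}-\alpha_1\beta_1-\alpha_2\beta_2/2-\xi q^c\:.
\]
So $L^c$ has a maximizer $\pi$ on $\Rp^3$. Take the partition defined by
$d_\theta$. For almost every $z\in S_i$, the cost $\kappa_i(z)$ is strictly the
smaller one, and it remains so for prices near $\pi$. One-sided difference
quotients of a concave function are monotone, so we may differentiate under the
integral sign by monotone convergence. By~\eqref{eq:phi},
\begin{equation}\label{eq:grad}
\partial_{\beta_i}L^c=\Gamma_i-\alpha_i\:,\qquad
\partial_\xi L^c=J_1-q^c\:.
\end{equation}
The second derivative in~\eqref{eq:grad} is two-sided, even at $\xi=0$. At
$\beta_i=0$ the first is a right derivative, and it is $+\infty$ unless
$\mu^c(S_i)=0$.

At the maximizer, each of these derivatives is nonpositive, and it vanishes if
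the corresponding price is positive. Hence $\beta_i=0$ forces $\mu^c(S_i)=0$.
This excludes $\beta_2=0$, for which Lemma~\ref{lem:cross} would give $S_2$
full measure. If $\beta_1>0$, the cell is regular. If $\beta_1=0$, we make it
idle, which changes none of the integrals.

\emph{The value.} In all three cases, the required bandwidth equations hold,
$\xi(J_1-q^c)=0$, and $\min(\kappa_1,\kappa_2)=(a_ip_i+\beta_i)/\ell(p_i)$
$\mu^c$-almost everywhere on $S_i$. Therefore
\begin{equation}\label{eq:value}
L^c(\pi)=J_1+J_2+\xi(J_1-q^c)+\sum_i\beta_i(\Gamma_i-\alpha_i)=J_1+J_2\:,
\end{equation}
and Lemma~\ref{lem:lower} gives $V\le m$.

\emph{The equation $J_1^c=q^c$.} In Case~1, both sides vanish. In Case~2, the
other cells are idle, so $q^c$ enters none of the integrals~\eqref{eq:int} and
we may replace it by $J_1^c$. Suppose finally that Case~3 occurs. Then Case~2
does not, so $J_1^c\le q^c$ in every cell and we have a plan.
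Lemma~\ref{lem:upper} gives $V\ge m$. Our prices thus achieve equality in
Lemma~\ref{lem:lower}, and each $\pi^c$ maximizes $L^c$ on the larger set where
$\xi>-1$. Hence $\partial_\xi L^c=0$ in Case~3, which by~\eqref{eq:grad} is the
desired equation.
\end{proof}

\subsection{Asymptotic Optimality of the Algorithm}

\begin{theo}\label{the:main}
Under Assumption~\ref{ass}, system~\eqref{eq:sys} has a solution of least
value. Denote this value by $Q_T$. With the curves of any such solution, the
algorithm converges to a feasible allocation for all large $K$, and
\[
\lim_{K\to\infty}\Qs=\lim_{K\to\infty}Q_T\K=Q_T\:.
\]
\end{theo}

\begin{proof}
Every solution has value at least $m$ by Lemma~\ref{lem:upper}, and one has
value at most $m$ by Lemma~\ref{lem:exist}. So the least value exists and
equals $m$. For a solution of this value, Lemmas~\ref{lem:algo}
and~\ref{lem:upper} give convergence, feasibility and $Q_T\K\le\Qs$ for large
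$K$, together with $\limsup\Qs\le m=\liminf Q_T\K$. Both sequences therefore
tend to $m$.
\end{proof}

\begin{remark}\label{rem:printed}
Read literally, \cite[Theorem~1]{kbc} minimizes only over solutions with three
regular cells. If one of them has value $Q_T$, that statement follows word for
word from Theorem~\ref{the:main}. Otherwise all of them have values larger than
$\lim Q_T\K$, and the literal statement is false. Theorem~\ref{the:main} thus
contains it in every network where it holds. Appendix~\ref{app:deg} shows that
it holds for uniformly distributed users and small $\epsilon$, and that it can
fail when the loads are very unequal.
\end{remark}

\begin{remark}\label{rem:unique}
Uniqueness of the prices for a given $q$ is not needed. In a regular cell of
any solution, \eqref{eq:grad} shows that $\pi$ is a stationary point of the
concave function $L^c$. By~\eqref{eq:value}, $J_1^c+J_2^c=\max L^c$, whichever
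prices are chosen.
\end{remark}

\section{Conclusions}

We proved that fixed separating curves are asymptotically optimal by comparing
two bounds. The lower one comes from inequality~\eqref{eq:key}, and the upper
one from a small increase of all powers. The prices are chosen only after the
limit has been taken. This is why no structure of finite optimal allocations,
no bound on their multipliers and no alignment of the users is required.

\appendices

\section{Occurrence of Degenerate Cells}
\label{app:deg}

\begin{prop}
(i) Suppose that each $\mu^c$ has a density on $\Omega$ lying between two
positive constants independent of $\epsilon$. For small $\epsilon$, all cells
are regular in every solution of least value.

(ii) Fix $\epsilon$, $\mu^B$ and $\mu^C$. If $\mu^A(\Omega)$ is small enough,
every solution with three regular cells has a value larger than $Q_T$.
\end{prop}

\begin{proof}
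(i) The plan with $S_1=\emptyset$ and a large constant $p_2$ gives a bound
$Q_T\le U$ independent of $\epsilon$. Let $h$ bound $\rho(z-z^{c'})/\sigma^2$
on the sector, and put $M=1+2hU$. Suppose that a cell, say $A$, is idle in a
solution of least value. Then $q^A=0$ and $q^B+q^C\le U$. Restricting the
integral $\Gamma_2^A=\alpha_2$ to $\{y\ge D/2\}$ bounds $\beta_2^A$ away from
zero, independently of $\epsilon$. Since $g_2\to\infty$ at the origin, for small
$\epsilon$ there is a disc $T\subset\Omega$ on which
$p_2/\ell(p_2)>M^2/\ell(1)$. Shrink it until
\[
\mu^A(T)\le\alpha_1\ell(1)\qquad\text{and}\qquad
\delta:=\frac{M}{\ell(1)}\int_T\frac{d\mu^A}{g_2}\le\frac1h\:.
\]
In cell $A$, move $T$ to $S_1$ and take $p_1\equiv1$. Replace $q$ by
$(\delta,\tau q^B,\tau q^C)$, where $\tau=1+h\delta\le2$, and keep all other
sets and functions $p_i$. In cell $A$ we have $g_2/g_1\le M$, so
$J_1^A\le\delta$, while $J_2^A$ falls by more than $M\delta$. In cells $B$ and
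$C$, the function $1/g_1$ grows by a factor of at most $\tau$. We obtain a plan
of value less than $Q_T+\delta+h\delta U-M\delta<Q_T$, contrary to
Lemma~\ref{lem:upper}. So no cell is idle. All $q^c$ are then positive, and no
cell is flat.

(ii) Let $U^c(w)=\max_{\beta\ge0}\{\int\Phi(1/g_2,\beta)\,d\mu^c-w\beta\}$. The
maximum is reached at $\beta(w)>0$, so $U^c$ is strictly decreasing. Let
$\mu^A(\Omega)\to0$. Then $U^A(\alpha_2)\to0$, because
$\Phi(a,b)\le(a+b)/\ell(1)$. Making $B$ flat and $A,C$ idle, as in Cases~1
and~2 of Lemma~\ref{lem:exist}, gives
\[
Q_T\le U^B(\alpha_1+\alpha_2)+U^C(\alpha_2)+o(1)\:.
\]
Now consider any solution with three regular cells. The equation
$\Gamma_2^A=\alpha_2$ forces $\beta_2^A\to0$. Since $\Gamma_1^A>0$, some point
of cell $A$ satisfies $1/g_1\le\kappa_1\le\kappa_2=1/g_2+o(1)$, which forces
$q^B,q^C\to0$. For $c=B,C$, evaluate $L^c$ at the prices of Case~1, which do
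not depend on $q$. By Remark~\ref{rem:unique},
$J_1^c+J_2^c\ge U^c(\alpha_2)-O(q^c)$. Hence
$V\ge U^B(\alpha_2)+U^C(\alpha_2)-o(1)$, uniformly over these solutions, and
this eventually exceeds $Q_T$.
\end{proof}

\section{The Reuse Factors $\alpha=0$ and $\alpha=1$}
\label{app:ends}

Here only one band exists. All users are assigned to it, and the bandwidth
equation of the other band is dropped. Lemmas~\ref{lem:algo}
and~\ref{lem:upper} are unchanged. If $\alpha=0$, then $q=0$ in
Lemma~\ref{lem:lower}, only Case~1 of Lemma~\ref{lem:exist} occurs, and the
proof of Theorem~\ref{the:main} applies as it stands.

If $\alpha=1$, Problem~\ref{prob} may be infeasible, so one must assume that
the system has a solution. Its value is $V=\sum_cq^c$. By
Lemma~\ref{lem:upper}, it suffices to show $m\ge V$. Let $\tilde q$ be a limit
of the powers of feasible allocations with $\sum_c\tilde q^c=m$. As in
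Lemma~\ref{lem:lower},
\[
\tilde q^c\ge\int\Phi\big(1/g_1(z,\tilde q),b\big)\,d\mu^c-b
\qquad\text{for all }b\ge0\:.
\]
In particular $\tilde q^c>0$. Suppose that $\tau=\min_c\tilde q^c/q^c$ is less
than one, and let $c$ attain this minimum. Then
$1/g_1(z,\tilde q)>\tau/g_1(z,q)$. Since $\Phi$ is homogeneous of degree one,
the choice $b=\tau\beta_1/(1+\xi)$ gives
$\tilde q^c>\tau J_1^c=\tau q^c$, a contradiction. Thus $\tilde q\ge q$ and
$m\ge V$.

\end{document}
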